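# The Capacity of Large MIMO Interference Networks with Finite Channel Diversity to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a planar $K$-user Gaussian interference channel with $M$ antennas per transmitter, $N$ antennas per receiver and path-loss exponent $\alpha>2$. There are $L$ independently faded sub-channels, and every node knows all coefficients. No restriction is placed on the codes or on their length. For every $L$ and every power $1\le P\le K^{(\alpha-2)/2}$, we show that the sum capacity per user equals

$$
\frac{MN}{M+N}\cdot\frac12\ln\min\Big\{P,\ (\ln eL)^{(\alpha-2)/4}\Big\}+O(1),
$$

where the mean absolute value of the last term is bounded independently of $K$, $P$ and $L$. Thus each user obtains the $\frac{MN}{M+N}$ degrees of freedom of interference alignment up to a signal-to-noise ratio that is a power of $\ln L$. Beyond that point, no code gains more than a constant from additional power. The converse rests on a dimension-free bound on the Fisher information of a sum of many weak codewords.

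## I. Introduction

Interference alignment [2], [3] suggested that a wireless network need not be limited by interference. Cadambe and Jafar [3] proved that $K$ single-antenna users of a varying channel can each have half a degree of freedom (DoF). Motahari *et al.* [4] obtained the same for almost all constant channels. Following Gou and Jafar [5], Ghasemi, Motahari and Khandani [1] treated constant $M\times N$ channels. They proved that the DoF per user is $\frac{MN}{M+N}$ once $K\ge\frac{M+N}{\gcd(M,N)}$. In these results the network is fixed and the power tends to infinity.

At finite power, alignment is well understood when the channel takes unboundedly many states. Ergodic alignment [6] then gives each user a rate independent of $K$, and this is optimal or nearly so in various large networks [7], [8]. Such schemes need a number of states exponential in $K^2$ [9]. Bresler and Tse [10] and Li and Özgür [11] bounded the loss caused by a finite number $L$ of states, for vector space schemes at infinite power. Constant-gap results valid for all codes cover, for example, two users [12], symmetric channels outside an outage set [13], and channels with sufficiently weak cross links [14].

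The picture for networks spread over a large area is different. Alignment within clusters is impaired by the interference between clusters [15]. Lozano, Heath and Andrews [16] proved that spectral efficiency saturates as the power grows; see also [17]. Their converse relies on the channel being unknown. Baccelli, El Gamal and Tse [18] allowed known channels but restricted the codebooks, and pointed out that lattice alignment falls outside their converse. These works leave open what a large network can achieve with perfect channel knowledge, finite diversity and arbitrary codes.

We answer this question to within a constant per user, simultaneously for all $M$, $N$, $L$ and $P$ in a sufficiently large network. The answer is the DoF formula of [1] with $P$ replaced by $\min\{P,(\ln eL)^{(\alpha-2)/4}\}$. The main work is in the converse. It shows that distant users act as Gaussian noise whatever codebooks they use, and it identifies the distance at which this stops being true.

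Section II describes the model and Section III states the results. Section IV proves the upper bound and Section V the lower bound. Section VI concludes.

**Notation.** Logarithms are natural. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. Each occurrence of $Z$ is a standard Gaussian vector independent of the signals. The Fisher information matrix of $Y$ is $J(Y)$. Positive constants $c,C$ may change from line to line and depend only on $M,N,\alpha$ and the constants $c_1,c_2$ below. We put

$$
d=\frac{MN}{M+N},\qquad \beta=\frac{\alpha-2}{4},\qquad P_{\rm eff}=\min\{P,(\ln eL)^{\beta}\}.
$$

## II. System Model

There are $K=4^T$ users, labelled by the points of $\{1,\dots,2^T\}^2$. On sub-channel $l\in\{1,\dots,L\}$ at time $i$, receiver $k$ observes

$$
Y_k(l,i)=\sum_j g_{kj}H_{kj}(l)X_j(l,i)+Z_k(l,i)\in\mathbb R^N .
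$$

The noise is white with unit variance. The amplitudes $g_{kj}$ are arbitrary deterministic numbers satisfying

$$
0<c_1\le g_{kj}\,(1+|k-j|)^{\alpha/2}\le c_2 .
$$

This allows bounded displacements of the nodes and bounded shadowing. The $N\times M$ matrices $H_{kj}(l)$ have i.i.d. standard Gaussian entries. They are drawn once, stay fixed, and are revealed to everyone before the code is designed. The case $L=1$ is the constant channel of [1].

For block length $n$, set $\nu=nL$. Stack the inputs of user $j$ into $X_j\in\mathbb R^{M\nu}$, and let $\mathbf H_{kj}=\bigoplus_l H_{kj}(l)\otimes I_n$. Then

$$
Y_k=g_{kk}\mathbf H_{kk}X_k+S_k+Z,\qquad S_k=\sum_{j\ne k}g_{kj}\mathbf H_{kj}X_j .
$$

The power constraint is $\mathbb E|X_j|^2\le\nu P$. Messages are independent, and rates are in nats per sub-channel use. By Fano's inequality and random coding [19], the sum capacity is

$$
C_\Sigma=\sup\frac1\nu\sum_k I(X_k;Y_k), \tag{1}
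$$

where the supremum is over $n$ and over independent, finitely supported inputs obeying the power constraint. It is a random variable because it depends on the channel matrices.

Throughout we assume

$$
1\le P\le K^{2\beta}. \tag{2}
$$

The power that would arrive from beyond distance $\sqrt K$ is of order $PK^{-2\beta}$. So (2) says that the network extends far enough for interference to decay to the noise level. It holds automatically if $K\to\infty$ at fixed $P$.

## III. Main Results and Discussion

**Theorem 1.** There is a function $\Xi\ge0$ of the channel matrices, with $\mathbb E\,\Xi\le C$, such that almost surely

$$
\frac{C_\Sigma}{K}\le\frac d2\ln P_{\rm eff}+\Xi .
$$

*Proof:* See Section IV.

**Theorem 2.** The sum capacity satisfies

$$
\mathbb E\,\frac{C_\Sigma}{K}\ge\frac d2\ln P_{\rm eff}-C .
$$

*Proof:* See Section V.

Since $\mathbb E|x|=2\,\mathbb E\max(x,0)-\mathbb Ex$, the two theorems give the approximate capacity.

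**Corollary 1.** For all $L\ge1$ and all $K,P$ satisfying (2),

$$
\mathbb E\left|\frac{C_\Sigma}{K}-\frac{MN}{2(M+N)}\ln\min\Big\{P,(\ln eL)^{(\alpha-2)/4}\Big\}\right|\le C .
$$

*Remark 1.* At high power, the capacity per user of a large network saturates at

$$
\frac{MN}{M+N}\cdot\frac{\alpha-2}{8}\,\ln\ln(eL)+O(1).
$$

For fixed $L$ the DoF per user is therefore zero if $K\to\infty$ before $P\to\infty$. By [1], for $L=1$ it is $\frac{MN}{M+N}$ in the opposite order. In particular, some condition like (2) is necessary.

*Remark 2.* The rate $\frac d2\ln P$ promised by the DoF is attainable to within a bounded gap if and only if $\ln(eL)$ is at least of order $P^{4/(\alpha-2)}$. For $\alpha=4$, the diversity must be exponential in $P^2$.

*Remark 3.* The sub-channels can also be read as $L$ fading blocks, each arbitrarily long and known in advance. Theorem 1 thus limits every scheme that codes over $L$ coherence blocks, including lattice schemes and real alignment.

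*Remark 4.* We have not optimized $C$, and the value given by the proof is large. The results do not determine the finite-power capacity of an isolated network with $P\gg K^{2\beta}$.

## IV. Upper Bound on the Sum Capacity

The most distant interferers are individually below the noise but collectively above it. We show that they can be accompanied by extra Gaussian noise at almost no cost in rate. The raised noise floor submerges the next ring of interferers, and the argument repeats. It stops at rings with about $\sqrt{\ln L}$ users. The cooperative bound of [1], [20] is then applied at the raised noise level.

### A. Preliminaries

For a random vector $U$ and a matrix $B\succeq0$, define

$$
\mathcal I_U(B)=I(U;B^{1/2}U+Z),\qquad \mathsf M_U(B)=\mathbb E\,\mathrm{Cov}(U\mid B^{1/2}U+Z).
$$

We use the following standard facts [21], [22].

**(F1)** $I(U;AU+Z)=\mathcal I_U(A^TA)$. The function $\mathcal I_U$ is nondecreasing and concave, with gradient $\frac12\mathsf M_U$. Also $\mathsf M_U(B)\preceq B^{-1}$ for $B\succ0$.

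**(F2)** For $B\succ0$ and $B'\succeq0$,

$$
\mathcal I_U(B+B')\le\mathcal I_U(B)+\tfrac12\ln\det(I+B^{-1}B').
$$

This follows from the chain rule, the Gaussian entropy bound and $\mathsf M_U(B)\preceq B^{-1}$.

**(F3)** Let $Y$ contain a nondegenerate independent Gaussian summand. Adding an independent vector decreases $J(Y)$, and conditioning increases it on average. For an independent $\Gamma\sim\mathcal N(0,\Sigma)$, de Bruijn's identity gives

$$
\tfrac12\operatorname{tr}\big(\Sigma J(Y+\Gamma)\big)\le h(Y+\Gamma)-h(Y)\le\tfrac12\operatorname{tr}\big(\Sigma J(Y)\big).
$$

**(F4)** Let $V_0,\dots,V_r$ be arbitrarily dependent. Let $N_0,\dots,N_r$ be independent of them and of each other. By data processing and the bound for parallel channels,

$$
h\Big(\sum_i(V_i+N_i)\Big)-h\Big(\sum_iN_i\Big)\le\sum_iI(V_i;V_i+N_i).
$$

### B. Many Weak Codewords Act as Noise

The next lemma bounds the Fisher information of a sum of weak signals, in the directions where those signals would remain uncertain even at a much higher amplitude. It assumes nothing about their distributions. Its proof uses the submodularity of the entropy of sums [23]. It also uses the Ornstein–Uhlenbeck semigroup to isolate the linear part of a function, a device familiar from Pisier's work on $K$-convexity [24].

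**Lemma 1.** Let $U_1,\dots,U_m\in\mathbb R^p$ be independent and finitely supported, and put $\mu_j=\mathsf M_{U_j}(2I)$. Let $A_j,B_j$ be $q\times p$ matrices with $\|B_j\|\le1$, and put $\kappa=\frac1{mq}\sum_j\|A_j\|_F^2$. Let $r$ be a positive integer with $3r^{5/2}\le m$, and let

$$
Y=\sigma\sum_jA_jU_j+Z,\qquad \sigma=\sqrt{r/m}.
$$

Then

$$
\frac1m\sum_j\operatorname{tr}\big(J(Y)B_j\mu_j^2B_j^T\big)\le\frac q{\sqrt r}\Big(\ln(1+3r^2\kappa)+12\kappa\Big)+\frac3m\sum_j\|A_j-B_j\|_F^2 .
$$

*Proof:* Let $O_j=U_j+Z$, with independent noises. In Steps 1–3 we condition on the value of $O=(O_1,\dots,O_m)$. The $U_j$ remain independent. Under the conditional law, let

- $\hat\mu_j=\mathsf M_{U_j}(I)\preceq I$, which depends only on $O_j$;
- $J_j=J\big(\sigma\sum_{i\ne j}A_iU_i+Z\big)$, which does not depend on $O_j$.

In Steps 1 and 2 we fix $j$ and drop it from $U_j,A_j,B_j,\hat\mu_j$.

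*Step 1: a Gaussian vector is nearly a sum of differences of codewords.* Let $G_0$ be standard Gaussian and independent of $U$. Draw $U'$ from the posterior law of $U$ given $U+G_0$, conditionally independently of $(U,G_0)$. Then $U'$ has the law of $U$. With $\hat U=\mathbb E[U\mid U+G_0]$, the difference $V=U'-U$ satisfies

$$
\mathbb EV=0,\qquad \mathbb EVV^T=2\hat\mu,\qquad \mathbb EVG_0^T=\mathbb E(\hat U-U)G_0^T=\hat\mu .
$$

The last equality holds because $G_0-(\hat U-U)$ is a function of $U+G_0$.

Let $\rho=r^{-1/4}$ and $G=\rho G_0+\sqrt{1-\rho^2}\,G_1$, where $G_1$ is a new standard Gaussian vector. Expand $\mathbb E[V\mid G_0]$ in Hermite polynomials. Its linear part is $\hat\mu G_0$. Passing from $G_0$ to $G$ multiplies the part of degree $i$ by $\rho^i$. Hence

$$
\mathbb E[V\mid G]=\rho\hat\mu G+e(G),\qquad \mathbb E\,e(G)G^T=0,\qquad \mathbb E\,e(G)e(G)^T\preceq2\rho^4I .
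$$

Given $G$, draw $r$ conditionally independent copies $(U^{(i)},U'^{(i)})$ of $(U,U')$. Then

$$
\sum_{i=1}^r\big(U'^{(i)}-U^{(i)}\big)=r^{3/4}\hat\mu G+E,
$$

where $E$ is uncorrelated with $G$ and $\mathbb E\,EE^T\preceq(2r^2\rho^4+2r)I=4rI$. Since $U$ is independent of $G$, the vectors $G,U^{(1)},\dots,U^{(r)}$ are mutually independent.

Put $\Gamma=\sigma r^{3/4}B\hat\mu G$ and $F=\sigma AE+\sigma r^{3/4}(A-B)\hat\mu G$. We have

$$
\Gamma+\sigma A\sum_iU^{(i)}=\sigma A\sum_iU'^{(i)}-F, \tag{3}
$$

$$
\mathbb E|F|^2\le\sigma^2\big(4r\|A\|_F^2+r^{3/2}\|A-B\|_F^2\big). \tag{4}
$$

*Step 2: the other users absorb this sum.* Partition the indices other than $j$ into $r$ groups, each of size at least $\lfloor(m-1)/r\rfloor$. Let $N_i$ be the sum of $\sigma A_{j'}U_{j'}$ over the $i$th group, plus independent $\mathcal N(0,\frac1{3r}I)$ noise. Let $N_0\sim\mathcal N(0,\frac13I)$ and $Y^\circ=\sum_{i=0}^rN_i$. These vectors are taken independent of those in Step 1.

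Adding the independent vector $\sigma A\sum_iU^{(i)}$ to $Y^\circ+\Gamma$ does not decrease its entropy. So (3) and (F4) give

$$
h(Y^\circ+\Gamma)-h(Y^\circ)\le\sum_{i=1}^rI(U;\sigma AU+N_i)+\tfrac32\mathbb E|F|^2 .
$$

The covariance of $\Gamma$ is $\frac{r^{5/2}}mB\hat\mu^2B^T\preceq\frac13I$, and $Y^\circ$ contains noise of variance $\frac23$. Therefore $J(Y^\circ+\Gamma)\succeq J_j$. By (F3) and (4),

$$
\operatorname{tr}\big(J_jB\hat\mu^2B^T\big)\le\frac{2m}{r^{5/2}}\sum_{i=1}^rI(U;\sigma AU+N_i)+\frac{12}{\sqrt r}\|A\|_F^2+3\|A-B\|_F^2 . \tag{5}
$$

*Step 3: averaging over users.* Let

$$
w=I\Big(U_1,\dots,U_m;\ \sigma\sum_jA_jU_j+Z/\sqrt{3r}\Big).
$$

Add the $m$ signals to the noise $Z/\sqrt{3r}$ in a uniformly random order. The expected entropy increments sum to $w$, and by data processing they are nonincreasing. Once $\lfloor(m-1)/r\rfloor$ signals have been added, each further expected increment is thus at most $rw/m$.

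Choose $j$ and the partition uniformly at random. Each mutual information in (5) then has such an increment as its mean. Consequently,

$$
\frac1m\sum_j\operatorname{tr}\big(J_jB_j\hat\mu_j^2B_j^T\big)\le\frac{2w+12q\kappa}{\sqrt r}+\frac3m\sum_j\|A_j-B_j\|_F^2 . \tag{6}
$$

*Step 4: removing the conditioning.* Since $\mathbb E\,\mathrm{Cov}(U_j\mid O_j)\preceq I$, the Gaussian entropy bound and Jensen's inequality give $\mathbb Ew\le\frac q2\ln(1+3r^2\kappa)$.

Two observations in unit noise are equivalent to one observation with matrix $2I$. Hence $\mathbb E\hat\mu_j=\mu_j$, and so $\mathbb E\hat\mu_j^2\succeq\mu_j^2$. By (F3), $\mathbb EJ_j\succeq J(Y)$. Finally, $J_j$ and $\hat\mu_j$ are independent. Taking expectations in (6) proves the lemma. ∎

### C. The Interference from One Cell

A *cell of level $t$* is a dyadic square of $m_t=4^t$ users. Let $t_L$ be the least integer $t\ge0$ with $m_t^2\ge\ln(eL)$. Set

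$$
x_t=4^{t-t_L},\qquad a_t=m_t^{-\beta}x_t^{-1/10},\qquad \gamma=\frac1{40\alpha},\qquad t_0=t_L+t_*,
$$

where $t_*$ is a large constant chosen below.

Call a $\nu\times\nu$ matrix $Q$ *block diagonal* if it consists of $L$ diagonal blocks of size $n$, one per sub-channel. Write $I_M\otimes Q$ for its action on each of $M$ antennas. Then

$$
(I_N\otimes Q)\mathbf H_{kj}=\mathbf H_{kj}(I_M\otimes Q).
$$

For an $M\nu\times M\nu$ matrix $\Lambda$, let $\Lambda[lq,l'q']$ be its $n\times n$ block for sub-channels $l,l'$ and antennas $q,q'$. Define

$$
\Pi(\Lambda)=\bigoplus_l\frac1M\sum_q\Lambda[lq,lq].
$$

The map $\Pi$ preserves positivity. For block diagonal $Q$ it satisfies $\Pi(\Lambda(I_M\otimes Q))=\Pi(\Lambda)Q$, and likewise on the left.

**Lemma 2.** Let $\mathcal C$ be a cell of level $t>t_0$, and write $m=m_t$, $x=x_t$. There is a function $\Xi_{\mathcal C}\ge0$ of the channel matrices, with $\mathbb E\,\Xi_{\mathcal C}\le Cx^{-2\gamma}$, that has the following property.

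Take any $n$, any $a\in[a_t,a_{t-1}]$, and any independent, finitely supported $U_j\in\mathbb R^{M\nu}$, $j\in\mathcal C$. Put

$$
\mu_j=\mathsf M_{U_j}(2I),\qquad D=\Pi\Big(\frac1m\sum_{j\in\mathcal C}\mu_j\Big),\qquad J_k=J\Big(\sum_{j\in\mathcal C\setminus\{k\}}\frac{g_{kj}}a\mathbf H_{kj}U_j+Z\Big).
$$

Then

$$
\frac1m\sum_{k\in\mathcal C}\operatorname{tr}\big(J_k(I_N\otimes D^2)\big)\le\nu\,\Xi_{\mathcal C}.
$$

*Proof:* Let $b=2x^\gamma$. Form $\tilde H_{kj}(l)$ and $\tilde{\mathbf H}_{kj}$ by replacing each entry of absolute value above $b$ with zero. The resulting entries are centered and have variance $v\ge\frac12$. Put

$$
\tau_{kj}=\operatorname{tr}\big(J_k\tilde{\mathbf H}_{kj}\mu_j^2\tilde{\mathbf H}_{kj}^T\big).
$$

We bound the average of $\tau_{kj}$ over $k,j\in\mathcal C$ from above and from below.

*Near pairs.* Call $(k,j)$ near if $|k-j|<\sqrt m\,x^{-\gamma}$, and far otherwise. Since $x\le m$, each $k$ has at most $9mx^{-2\gamma}$ near partners, including itself. For these we use $J_k\preceq I$ and $\mu_j\preceq I$ to get

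$$
\tau_{kj}\le n\sum_l\|H_{kj}(l)\|_F^2 . \tag{7}
$$

*Far pairs.* Let $r=\lceil x^{3/10}\rceil$ and $\lambda_{kj}=g_{kj}\sqrt m/(a\sqrt r)$. A far pair has $cm^{-\alpha/4}\le g_{kj}\le Cm^{-\alpha/4}x^{\alpha\gamma/2}$. Also, $a$ is within a constant factor of $m^{1/2-\alpha/4}x^{-1/10}$. Thus

$$
cx^{-1/20}\le\lambda_{kj}\le Cx^{-3/80}.
$$

As $\gamma<1/80$, we can choose $t_*$ so that $t>t_0$ implies $\lambda_{kj}b\sqrt{MN}\le1$ and $3r^{5/2}\le x\le m$.

Fix $k$ and apply Lemma 1. Take $A_j=\lambda_{kj}\mathbf H_{kj}$ and $B_j=\lambda_{kj}\tilde{\mathbf H}_{kj}$ for far $j$, and $A_j=B_j=0$ for near $j$. By (F3), $J_k\preceq J(Y)$. Using $\ln(1+3r^2\kappa)\le\ln(3r^2)+\kappa$ and the lower bound on $\lambda_{kj}$, we obtain

$$
\frac1m\sum_{j\ \rm far}\tau_{kj}\le C\nu\Big(x^{-1/20}(\ln x+\kappa_k)+x^{1/10}e_k\Big), \tag{8}
$$

where

$$
\kappa_k=\frac1{mL}\sum_{j\in\mathcal C,\,l}\|H_{kj}(l)\|_F^2,\qquad e_k=\frac1{mL}\sum_{j\in\mathcal C,\,l}\|H_{kj}(l)-\tilde H_{kj}(l)\|_F^2 .
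$$

Here $\mathbb E\kappa_k=MN$ and $\mathbb Ee_k\le Ce^{-b^2/4}=Ce^{-x^{2\gamma}}$. By (7) and (8), the average of $\tau_{kj}$ is at most $\nu\,\Xi'$. The quantity $\Xi'$ depends only on the channel matrices and has mean at most $Cx^{-2\gamma}$.

*The lower bound.* Appendix A shows that

$$
\frac1{m^2}\sum_{k,j}\tau_{kj}\ge\frac{vM}m\sum_k\operatorname{tr}\Big(J_k\Big(I_N\otimes\Pi\Big(\frac1m\sum_j\mu_j^2\Big)\Big)\Big)-(MN)^{3/2}\omega\nu . \tag{9}
$$

Here $\omega\ge0$ depends only on the channel matrices, and

$$
\mathbb E\omega\le Cb^2\,\frac{\sqrt m+\sqrt{\ln eL}}m . \tag{10}
$$

Since $\sqrt{\ln eL}\le m/x$, this is at most $Cx^{2\gamma-1/2}\le Cx^{-2\gamma}$. Finally,

$$
\Pi\Big(\frac1m\sum_j\mu_j^2\Big)-D^2=\Pi\Big(\frac1m\sum_j(\mu_j-I_M\otimes D)^2\Big)\succeq0 .
$$

The lemma follows with $\Xi_{\mathcal C}=2\Xi'+2(MN)^{3/2}\omega$. ∎

### D. Raising the Noise Floor

**Lemma 3.** There are a level $t'\le T$, a number $a\in(0,1]$ and a function $\Xi_1\ge0$ of the channel matrices such that

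$$
a^{-2}\le CP_{\rm eff},\qquad \ln(1/a)\le C(1+\ln m_{t'}),\qquad \mathbb E\,\Xi_1\le C,
$$

and such that the following holds. For any inputs allowed in (1), there are block diagonal matrices $Q_k\succeq I$, constant on each cell of level $t'$, with

$$
\frac1{K\nu}\sum_k\mathcal I_{X_k}\big(2a^2(I_M\otimes Q_k)^{-1}\big)\le C, \tag{11}
$$

$$
\frac1{K\nu}\sum_kI(X_k;Y_k)\le\frac1{K\nu}\sum_kI(X_k;\tilde Y_k)+\Xi_1 . \tag{12}
$$

Here $\tilde Y_k$ is $Y_k$ with its noise covariance increased to $I_N\otimes Q_k$.

*Proof:* Note that $m_{t_0}^{2\beta}\le C(\ln eL)^\beta$. If $P\le m_{t_0}^{2\beta}$, take $t'=T$, $a=P^{-1/2}$, $Q_k=I$ and $\Xi_1=0$. The claims follow from the power constraint and (2).

Suppose instead that $P>m_{t_0}^{2\beta}$. Then $T>t_0$ by (2). We will take $t'=t_0$ and $a=a_{t_0}$, which satisfy the stated inequalities.

Start with $a=a_T$ and $Q_k=I$. Call the left side of (11) the *potential*. Initially it is at most $a_T^2P\le1$. We process the levels $t=T,T-1,\dots,t_0+1$ in turn. At level $t$ we make $s_t=\lceil x_t^\gamma\rceil$ steps, each multiplying $a^2$ by $1+\theta$, where

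$$
(1+\theta)^{s_t}=a_{t-1}^2/a_t^2 .
$$

The right side is a constant, so $\theta\le C/s_t$.

Before each step, all users of a level-$t$ cell $\mathcal C$ share one matrix $Q$. Put $U_j=a(I_M\otimes Q^{-1/2})X_j$ for $j\in\mathcal C$, and let $D$ be as in Lemma 2. The step replaces $Q$ by

$$
Q'=Q^{1/2}(I+D^2)Q^{1/2}.
$$

*Change of the potential.* The term of user $j$ changes from $\mathcal I_{U_j}(2I)$ to

$$
\mathcal I_{U_j}\big(2(1+\theta)\,I_M\otimes(I+D^2)^{-1}\big).
$$

Since $0\preceq D\preceq I$, we have $(1+\theta)(I+D^2)^{-1}\preceq I+\theta I-\frac12D^2$. By (F1), the average increase over $j\in\mathcal C$ is at most

$$
\frac1{m_t}\sum_{j\in\mathcal C}\operatorname{tr}\Big(\mu_j\,I_M\otimes\big(\theta I-\tfrac12D^2\big)\Big)=M\operatorname{tr}\big(\theta D-\tfrac12D^3\big)\le M\nu\theta^{3/2}.
$$

Level $t$ thus increases the potential by at most $Ms_t\theta^{3/2}\le Cx_t^{-\gamma/2}$. These bounds form a geometric series, which proves (11).

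*Cost of a step.* Let $Z_Q\sim\mathcal N(0,I_N\otimes Q)$. Whitening by $I_N\otimes Q^{-1/2}$ turns $S_k+Z_Q$ into the vector defining $J_k$ in Lemma 2, plus independent signals from outside $\mathcal C$. By (F3),

$$
h(S_k+Z_{Q'})-h(S_k+Z_Q)\le\tfrac12\operatorname{tr}\big(J_k(I_N\otimes D^2)\big).
$$

By Lemma 2, the sum over $k\in\mathcal C$ is at most $\frac12m_t\nu\,\Xi_{\mathcal C}$. Summing over all steps and cells gives

$$
\frac1{K\nu}\sum_k\big(h(S_k+Z_{Q_k})-h(S_k+Z)\big)\le\Xi_1:=\frac1{2K}\sum_{t=t_0+1}^T\ \sum_{\mathcal C\text{ of level }t}s_tm_t\,\Xi_{\mathcal C}.
$$

Moreover, $\mathbb E\,\Xi_1\le C\sum_tx_t^{-\gamma}\le C$. Since $h(Y_k)\le h(\tilde Y_k)$,

$$
I(X_k;Y_k)=h(Y_k)-h(S_k+Z)\le I(X_k;\tilde Y_k)+h(S_k+Z_{Q_k})-h(S_k+Z).
$$

This proves (12). ∎

### E. Proof of Theorem 1

Apply Lemma 3 and put $V_k=(I_M\otimes Q_k^{-1/2})X_k$. By (11), the numbers $\varphi_k=\mathcal I_{V_k}(a^2I)/\nu$ have average at most $C$.

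Traverse each cell of level $t'$ along a path through adjacent users. Cut the path into groups of $M+N$ users, leaving fewer than $M+N$ over. All amplitudes $g_{kj}$ within a group lie between two positive constants.

Fix a group. Reveal all inputs from outside the group to its receivers, which can only increase $I(X_k;\tilde Y_k)$. After whitening with the common matrix $Q_k$, the group is an interference channel with inputs $V_j$, the original channel matrices and unit noise.

As in [1], split the group into a set $\mathcal A$ of $M$ users and a set $\mathcal B$ of $N$ users. The stacked output of the receivers in $\mathcal A$ is

$$
Y_{\mathcal A}=FV+Z=F_{\mathcal A}V_{\mathcal A}+F_{\mathcal B}V_{\mathcal B}+Z .
$$

On each sub-channel, $F_{\mathcal B}$ is square of size $MN$ and almost surely invertible. Let $G=\bigoplus_{k\in\mathcal B}g_{kk}\mathbf H_{kk}$. Independence of the inputs and (F2) give

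$$
\sum_{k\in\mathcal A}I(X_k;\tilde Y_k)\le I(V_{\mathcal A};Y_{\mathcal A}),
$$

$$
\sum_{k\in\mathcal B}I(X_k;\tilde Y_k)\le\mathcal I_{V_{\mathcal B}}(G^TG)\le I(V_{\mathcal B};Y_{\mathcal A}\mid V_{\mathcal A})+\frac12\ln\frac{\det(F_{\mathcal B}^TF_{\mathcal B}+G^TG)}{\det(F_{\mathcal B}^TF_{\mathcal B})}. \tag{13}
$$

The two mutual informations involving $Y_{\mathcal A}$ add up to $I(V;Y_{\mathcal A})=\mathcal I_V(F^TF)$. By (F2) with $B=a^2I$,

$$
\mathcal I_V(F^TF)\le\nu\sum_{k\in\mathcal A\cup\mathcal B}\varphi_k+MN\nu\ln\frac1a+\frac12\ln\det(I+FF^T). \tag{14}
$$

After division by $\nu$, the determinant terms in (13) and (14) are nonnegative averages over the $L$ sub-channels that do not depend on the code. They have bounded means. For the denominator in (13), write $|\det F_{\mathcal B}(l)|$ as the product of the distances from each row to the span of the preceding rows. Conditionally on those rows, each distance is at least the absolute value of a Gaussian variable with variance at least $c$.

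For a leftover user, reveal all other inputs. Then (F2) gives

$$
I(X_k;\tilde Y_k)\le\nu\varphi_k+N\nu\ln\frac1a+\frac12\ln\det\big(I+g_{kk}^2\mathbf H_{kk}\mathbf H_{kk}^T\big).
$$

Such users form a fraction at most $(M+N)/m_{t'}$ of the network, and $\ln(1/a)/m_{t'}\le C$. Summing over all groups and leftover users, we get

$$
\frac1{K\nu}\sum_kI(X_k;\tilde Y_k)\le d\ln\frac1a+\Xi_2,
$$

where $\Xi_2\ge0$ depends only on the channel matrices and $\mathbb E\,\Xi_2\le C$. Together with (1), (12) and $a^{-2}\le CP_{\rm eff}$, this proves Theorem 1. ∎

## V. Achievability Scheme for Theorem 2

We apply ergodic alignment [6] inside square clusters and treat the signals of other clusters as noise. Each cross link is matched only to the precision that its strength requires. This lets a cluster of $m$ users work with $\ln L=O(m^2)$.

### A. Sketch for a $1\times2$ System

Suppose that three sub-channels have the same cross links but independent direct links $h(1),h(2),h(3)\in\mathbb R^2$. Every transmitter sends $s_1$, $s_2$ and $s_1+s_2$ on them. Every receiver adds its first two outputs and subtracts the third. All interference cancels, leaving

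$$
(h(1)-h(3))s_1+(h(2)-h(3))s_2
$$

plus noise. Two symbols are delivered over three sub-channels, as the value $d=\frac23$ requires.

In general, let $W=M+N$. Fix an orthogonal $W\times W$ matrix whose $l$th row is $(u_l^T,v_l^T)$, with $u_l\in\mathbb R^M$ and $v_l\in\mathbb R^N$. Choose it generically, so that any $M$ of the $u_l$, and any $N$ of the $v_l$, are linearly independent. Orthogonality gives $\sum_lu_lv_l^T=0$. For $N\times M$ matrices $H(1),\dots,H(W)$, define the square matrix

$$
\Phi(H)=\sum_{l=1}^W(u_lv_l^T)\otimes H(l).
$$

It vanishes when the $H(l)$ are all equal.

**Lemma 4.** If the $H(l)$ have i.i.d. standard Gaussian entries, then $\mathbb E\ln|\det\Phi(H)|>-\infty$.

*Proof:* See Appendix B.

### B. Proof of Theorem 2

Let $C_0$ be the constant in (15) below. Let $m$ be the largest power of $4$ such that

$$
m^{2\beta}\le P,\qquad (2C_0+2)m^2\le\ln L .
$$

If there is none, $P_{\rm eff}$ is bounded and the theorem is trivial. Otherwise $m^{2\beta}\ge cP_{\rm eff}$, and $m\le K$ by (2). The clusters are the cells with $m$ users.

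*Matching the sub-channels.* Fix a cluster $\mathcal C$. For distinct $k,j\in\mathcal C$, quantize the entries of $H_{kj}(l)$ with intervals of length

$$
\eta_{kj}=\Big(\frac{|k-j|}{2\sqrt m}\Big)^{\alpha/2}\le1 .
$$

The list of all these quantized values is the *label* of sub-channel $l$. Labels are i.i.d. across sub-channels. Appendix C shows that their distribution $p$ satisfies

$$
\sum_z\sqrt{p(z)}\le e^{C_0m^2}. \tag{15}
$$

Form as many disjoint groups of $W$ equally labelled sub-channels as possible. The cluster is silent on the remaining sub-channels. Their expected number is at most

$$
\sum_z\min\{W,Lp(z)\}\le\sqrt{WL}\,e^{C_0m^2}\le\sqrt W\,Le^{-m^2}. \tag{16}
$$

The grouping depends only on the cross links inside $\mathcal C$.

*Signaling.* Number the sub-channels of a group $1,\dots,W$. Transmitter $j\in\mathcal C$ draws $s_j\sim\mathcal N(0,\frac PMI_{MN})$, independently for each group, and sends $(v_l^T\otimes I_M)s_j$ on sub-channel $l$. This signal has covariance at most $\frac PMI$, so the power constraint holds. Receiver $k$ forms

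$$
\sum_lu_l\otimes Y_k(l)=g_{kk}\Phi(H_{kk})s_k+\sum_{j\in\mathcal C\setminus\{k\}}g_{kj}\Phi(H_{kj})s_j+R_k+Z,
$$

where $R_k$ comes from the other clusters.

*Residual interference.* For $j\in\mathcal C\setminus\{k\}$, the matrices $H_{kj}(l)$ in the group differ entrywise by at most $\eta_{kj}$. Hence $\|\Phi(H_{kj})\|_F\le C\eta_{kj}$. Furthermore,

$$
\sum_{j\in\mathcal C\setminus\{k\}}g_{kj}^2\eta_{kj}^2\le Cm^{1-\alpha/2}=Cm^{-2\beta}.
$$

The total disturbance is therefore Gaussian, independent of $s_k$, and has covariance at most $\zeta_kI$, where

$$
\zeta_k=1+CP\Big(m^{-2\beta}+\sum_{j\notin\mathcal C}g_{kj}^2\sum_{l=1}^W\|H_{kj}(l)\|_F^2\Big).
$$

Let $\delta_k\le\sqrt m$ be the distance from $k$ to the nearest point of $\mathbb Z^2\setminus\mathcal C$. Then $\sum_{j\notin\mathcal C}g_{kj}^2\le C\delta_k^{-4\beta}$.

Condition on the cross links inside $\mathcal C$. The direct links and the links from outside remain i.i.d. Gaussian. Since $P\ge m^{2\beta}\ge\delta_k^{4\beta}$, the conditional mean of $\zeta_k$ is at most $CP\delta_k^{-4\beta}$.

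*The rate.* The group gives user $k$ a mutual information of at least

$$
\ln|\det\Phi(H_{kk})|+\frac{MN}2\ln\frac{g_{kk}^2P}{M\zeta_k}.
$$

By Lemma 4 and Jensen's inequality, its conditional mean is at least $2\beta MN\ln\delta_k-C$. At most a fraction $4y$ of the cluster has $\delta_k\le y\sqrt m$. The average of $\ln\delta_k$ over the cluster is therefore at least $\frac12\ln m-4$. So each group contributes at least $\beta MN\ln m-C$ per user on average.

The inputs of different groups are independent, so $I(X_k;Y_k)$ is at least the sum of these contributions. These rates are achieved by random coding over the $L$ sub-channels jointly. There are at most $L/W$ groups, and by (16) their expected number is at least $\frac LW(1-\sqrt We^{-m^2})$. As $e^{-m^2}\ln m$ is bounded,

$$
\mathbb E\,\frac{C_\Sigma}K\ge\frac{\beta MN}{W}\ln m-C=\frac d2\ln m^{2\beta}-C\ge\frac d2\ln P_{\rm eff}-C .\qquad∎
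$$

## VI. Conclusions

We determined, to within a constant per user, the sum capacity of a large planar MIMO interference network with $L$ fading states. Aligning clusters of about $\sqrt{\ln L}$ users and treating the rest as noise is approximately optimal among all codes. The DoF value $\frac{MN}{M+N}$ governs the capacity up to the signal-to-noise ratio $(\ln eL)^{(\alpha-2)/4}$, and the network is limited by interference beyond it. The finite-power capacity of an isolated network whose links are all far above the noise remains open.

## Appendix A: Proof of (9) and (10)

For each index $\iota=(l,p,q,l',p',q')$, define an $m\times m$ matrix by

$$
\Omega^\iota_{kj}=\tilde H_{kj}(l)_{pq}\,\tilde H_{kj}(l')_{p'q'}-v\,\mathbf 1\{(l,p,q)=(l',p',q')\},\qquad k,j\in\mathcal C .
$$

Let $\omega=\frac1m\max_\iota\|\Omega^\iota\|$.

For fixed $\iota$, the entries of $\Omega^\iota$ are independent, centered and bounded by $2b^2$. By [25, Theorem 4.4.5],

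$$
\Pr\{\|\Omega^\iota\|>Cb^2(\sqrt m+u)\}\le2e^{-u^2}\qquad(u>0).
$$

A union bound over the $(LMN)^2$ indices and integration in $u$ give (10).

Put $\Lambda_j=\mu_j^2$. Expanding the trace in $n\times n$ blocks gives

$$
\tau_{kj}=vM\operatorname{tr}\big(J_k(I_N\otimes\Pi(\Lambda_j))\big)+\sum_\iota\Omega^\iota_{kj}\,\big\langle J_k[lp,l'p'],\Lambda_j[lq,l'q']\big\rangle,
$$

with the Frobenius inner product. Sum over $k$ and $j$. Apply the operator norm bound for each $\iota$, and then the Cauchy–Schwarz inequality over $\iota$. The second term contributes, in absolute value, at most

$$
m\omega\Big(M^2\sum_k\|J_k\|_F^2\Big)^{1/2}\Big(N^2\sum_j\|\Lambda_j\|_F^2\Big)^{1/2}\le m^2(MN)^{3/2}\omega\nu,
$$

because $0\preceq J_k\preceq I$ and $0\preceq\Lambda_j\preceq I$. This proves (9). The bound holds for all such $J_k$ and $\Lambda_j$ at once, so they may depend on the channel matrices.

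## Appendix B: Proof of Lemma 4

The logarithm of the absolute value of a nonzero polynomial in Gaussian variables is integrable; see, for example, [26]. It suffices to find one choice of $H$ with $\det\Phi(H)\ne0$.

Transposition exchanges the roles of $M$ and $N$, so assume $M\le N$. Put $H(l)=0$ for $l>N$. For $l\le N$, let $H(l)$ map $\mathbb R^M$ bijectively onto the span of the coordinates $l,\dots,l+M-1$ modulo $N$.

Suppose that $\Phi(H)s=0$, and put $y_l=(v_l^T\otimes I_M)s$. Then $\sum_{l\le N}u_l\otimes H(l)y_l=0$. Each coordinate of $\mathbb R^N$ occurs for exactly $M$ values of $l$, and the corresponding $u_l$ are linearly independent. Hence $H(l)y_l=0$, and so $y_l=0$, for every $l\le N$. Since $v_1,\dots,v_N$ are linearly independent, $s=0$.

## Appendix C: Proof of (15)

Quantize a standard Gaussian variable with intervals of length $\eta\le1$, and let $p_i$ be their probabilities. Bounding the density by its maximum on each interval gives $\sum_i\sqrt{p_i}\le C\eta^{-1/2}$. The coordinates of a label are independent, so

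$$
\ln\sum_z\sqrt{p(z)}\le MN\sum_{k\ne j}\Big(\ln C+\frac\alpha4\ln\frac{2\sqrt m}{|k-j|}\Big).
$$

For fixed $k$, comparison with an integral over a disk shows that $\sum_{j\ne k}\ln(2\sqrt m/|k-j|)\le Cm$. The right side is therefore at most $C_0m^2$.
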